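\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\dc}{\mathrm{d}^{c}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathcal K}

\title{Elementary upper bounds for Laplace eigenvalues\\ in a K\"ahler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
We give a short, self-contained proof of Yuan's theorem that the $k$-th Laplace
eigenvalue is at most $C(k+1)$ throughout a K\"ahler class on a compact
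manifold. The proof takes place in one coordinate ball and needs no
decomposition into annuli. We also derive Yuan's sharper estimate for
manifolds mapping to projective space from Bessel's inequality, with a smaller
constant.
\end{abstract}

\section{Introduction}

A basic problem in spectral geometry is to find families of metrics on which
the Laplace eigenvalues stay bounded. On a closed surface it is enough to fix
the area. For the first positive eigenvalue this was shown by Hersch \cite{H70}
on the sphere, by Yang and Yau \cite{YY80} on orientable surfaces, and by Li and
Yau \cite{LY82} without orientability. Korevaar \cite{K93} bounded the higher
eigenvalues, both on surfaces and in conformal classes of any dimension.
Grigor'yan, Netrusov and Yau \cite{GY99,GNY} developed his method into a general
theorem, which finds many disjoint annuli of large measure in a doubling metric
space.

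For metrics in a fixed K\"ahler class, Bourguignon, Li and Yau \cite{BLY94}
bounded the first eigenvalue on projective manifolds, and Yau \cite{Y96} raised
the question of the higher ones. Kokarev \cite{K20} obtained a bound linear in
the index $k$ when there is a nonconstant holomorphic map to projective space.
He asked whether the map is needed, and whether the growth in $k$ can be
lowered to that of Weyl's law. Yuan \cite{Yu26} recently removed the hypothesis
on the map, by combining Lelong's monotonicity formula with the
Grigor'yan--Netrusov--Yau theorem. Yuan also obtained the Weyl exponent on
projective manifolds, by means of a spectral comparison theorem of Bordoni
\cite{B98}.

This paper proves both of Yuan's results directly, without either of these two
theorems.

\medskip

We use the following notation. Throughout, $(M,J)$ is a closed connected
complex manifold of complex dimension $n\geq1$, $\alpha$ is a K\"ahler class on
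it, and $\K_\alpha$ is the set of smooth K\"ahler forms in $\alpha$. For
$\omega\in\K_\alpha$, the Laplace eigenvalues, repeated according to
multiplicity, are $0=\lambda_0(M,\omega)<\lambda_1(M,\omega)\leq\cdots$. The
volume, and the degree of a holomorphic line bundle $L$, are
\[
V=\int_M\frac{\alpha^n}{n!},\qquad
\deg L=\int_M c_1(L)\wedge\frac{\alpha^{n-1}}{(n-1)!}.
\]
The main result is Theorem 1 of \cite{Yu26}.

\begin{theorem}[Yuan]\label{thm:main}
For some constant $C=C(M,J,\alpha)>0$, every $\omega\in\K_\alpha$ and every
$k\geq0$ satisfy
\[
\lambda_k(M,\omega)\leq C(k+1).
\]
\end{theorem}

The next statement implies Theorem 2 of \cite{Yu26}, where the coefficient of
$c_\Phi k^{1/d}$ is the larger number $72[(3d!/2)^{1/d}+1]$.

\begin{theorem}\label{thm:map}
Let $\Phi:M\to\CP^N$ be a nonconstant holomorphic map, let $d$ be the maximal
complex rank of its differential, and put
$c_\Phi=2\pi\deg(\Phi^*\mathcal O(1))/V$. Then every $\omega\in\K_\alpha$ and
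every $k\geq1$ satisfy
\[
\lambda_k(M,\omega)\leq 4\,(2\,d!)^{\frac1d}\,c_\Phi\,k^{\frac1d}.
\]
\end{theorem}

Taking $\Phi$ to be an embedding gives the Weyl exponent.

\begin{corollary}[Yuan]
If $M$ is projective, then $\lambda_k(M,\omega)\leq C(M,J,\alpha)\,k^{1/n}$ for
all $\omega\in\K_\alpha$ and $k\geq1$.
\end{corollary}

To prove Theorem~\ref{thm:main}, we repeatedly pick a smallest ball that holds
a prescribed amount of the volume not yet used. Selections of this kind are
familiar from \cite{K93,GY99,GNY}. The difficult part of the decomposition in
\cite{GNY} is to end up with annuli, which have one hole each, so that every
test function has bounded energy. We omit that part. Each of our test functions
lives on a ball with all the earlier balls cut out, so it may have many holes
and large energy. However, the functions live on disjoint sets, so the collar
of each ball is counted only once in the \emph{sum} of their energies. It then
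suffices to keep the better half of the functions, a standard device (see, for
example, \cite{CM08}).

Sections \ref{sec:prep} and \ref{sec:linear} contain the whole proof of
Theorem~\ref{thm:main}. Section~\ref{sec:map} gives the separate proof of
Theorem~\ref{thm:map}.

\section{A preliminary estimate in K\"ahler geometry}\label{sec:prep}

Put $\dc=\sqrt{-1}(\bar\partial-\partial)$. For $\omega\in\K_\alpha$, let $\mu$
be the volume measure $\omega^n/n!$, and let $T=\omega^{n-1}/(n-1)!$, a closed
positive form. The energy of a real Lipschitz function $f$ is
\[
E(f)=\int_M|\dd f|_\omega^2\,\dd\mu=\int_M\dd f\wedge\dc f\wedge T .
\]

Fix once and for all a form $\omega_0\in\K_\alpha$ and $m$ holomorphic charts,
each onto the Euclidean ball $B(0,5)\subset\C^n$, whose unit balls cover $M$.
We identify each chart with its image. In a chart, $B(a,r)$ is an open
Euclidean ball, $|\nabla f|$ is the Euclidean length of the gradient, and
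$\beta=\frac14\dd\dc|z|^2$ is the Euclidean K\"ahler form. Since
$\dd f\wedge\dc f\leq|\nabla f|^2\beta$, a function with compact support in the
chart satisfies
\begin{equation}\label{eq:energy}
E(f)\leq\int|\nabla f|^2\,\beta\wedge T .
\end{equation}

The K\"ahler condition enters through Lelong's classical bound for the mass of
a closed positive form in a ball, as it does in \cite{Yu26}. We obtain the
bound by the usual integration by parts against a logarithmic potential (cf.\
Chapter III of \cite{D12}).

\begin{lemma}\label{lem:mass}
There is a constant $A>0$, depending only on $\omega_0$ and the charts, such
that in each chart
\[
\int_{B(a,r)}\beta\wedge T\leq nAVr^2
\]
for all $\omega\in\K_\alpha$, $|a|<1$ and $0<r\leq3$.
\end{lemma}

\begin{proof}
Fix a real $\chi\in C_c^\infty(B(0,5))$ equal to $1$ on $B(0,4)$, and extend
$u=\chi\log(r^2+|z-a|^2)$ by zero to $M$. On $B(0,4)$, differentiation gives
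\[
\dd\dc u\geq\frac{4r^2}{(r^2+|z-a|^2)^2}\,\beta .
\]
The right side is positive, and it is at least $r^{-2}\beta$ on
$B(a,r)\subset B(0,4)$. On the rest of the support of $\chi$ we have
$|z-a|\geq3$, so there $u$ is bounded in $C^2$ independently of $a$ and $r$.
Hence $A\omega_0+\dd\dc u\geq0$ on $M$ for a uniform constant $A>0$. By Stokes'
theorem and $[\omega_0]=[\omega]$,
\[
r^{-2}\int_{B(a,r)}\beta\wedge T
\leq\int_M(A\omega_0+\dd\dc u)\wedge T=nAV.\qedhere
\]
\end{proof}

\section{The linear bound on an arbitrary K\"ahler manifold}\label{sec:linear}

We need two elementary facts. First, two Lipschitz functions have the same
gradient almost everywhere on the set where they agree. Second, any subset $S$
of a ball of radius $3r$ in $\C^n$ is covered by at most $N_0=13^{2n}$ balls of
radius $r/2$ centered in $S$. Indeed, take as centers a maximal subset of $S$
with mutual distances at least $r/2$. The balls of radius $r/4$ about these
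points are disjoint and lie in a ball of radius $13r/4$, so there are at most
$N_0$ of them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\omega\in\K_\alpha$ and $k\geq0$, put $\ell=2(k+1)$ and
$\delta=V/(mN_0\ell)$. We work in a chart whose unit ball $Q$ satisfies
$\mu(Q)\geq V/m=\ell N_0\delta$.

\smallskip
\emph{The balls.} Start with $Q_1=Q$. Given $Q_j\subset Q$ with
$\mu(Q_j)\geq\delta$, let $r_j$ be the smallest of the numbers
$1,\frac12,\frac14,\dots$ for which some $a_j\in Q$ satisfies
\begin{equation}\label{eq:choice}
\mu\bigl(Q_j\cap B(a_j,r_j)\bigr)\geq\delta,
\end{equation}
and set $Q_{j+1}=Q_j\setminus B(a_j,3r_j)$. The smallest radius exists: the
ball $B(0,1)$ qualifies, while very small balls do not, because $\mu$ has
bounded density on $Q$. By minimality, every ball of radius $r_j/2$ centered in
$Q$ meets $Q_j$ in measure less than $\delta$. The removed set
$Q_j\cap B(a_j,3r_j)$ is covered by $N_0$ such balls, so
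$\mu(Q_{j+1})\geq\mu(Q_j)-N_0\delta$. We can therefore carry out the
construction for $j=1,\dots,\ell$.

\smallskip
\emph{The test functions.} Put $\rho_j(z)=|z-a_j|/r_j$ and
\[
f_j=\max\bigl\{0,\ \min\{1,\ 2-\rho_j,\ \rho_1-2,\ \dots,\ \rho_{j-1}-2\}\bigr\}.
\]
This Lipschitz function vanishes outside $B(0,3)$, and we extend it by zero to
$M$. It equals $1$ on $Q_j\cap B(a_j,r_j)$, where $\rho_j<1$ and $\rho_i\geq3$
for all $i<j$. Thus \eqref{eq:choice} gives
\begin{equation}\label{eq:norm}
\int_Mf_j^2\,\dd\mu\geq\delta .
\end{equation}
The sets $\{f_j>0\}$ are pairwise disjoint: for $i<j$, the inequality $f_i>0$
forces $\rho_i<2$, whereas $f_j>0$ forces $\rho_i>2$.

\smallskip
\emph{The total energy.} The gradient of $f_j$ vanishes almost everywhere
outside $\{0<f_j<1\}$. At each point of this set, $f_j=\pm(\rho_i-2)$ for some
$i\leq j$ with $\rho_i<3$, and $|\nabla\rho_i|=1/r_i$. No point lies in two of
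these sets, so
\[
\sum_{j=1}^\ell|\nabla f_j|^2\leq\sum_{i=1}^\ell r_i^{-2}\,\mathbf 1_{B(a_i,3r_i)}
\qquad\text{almost everywhere.}
\]
By \eqref{eq:energy} and Lemma~\ref{lem:mass},
\[
\sum_{j=1}^\ell E(f_j)
\leq\sum_{i=1}^\ell r_i^{-2}\int_{B(a_i,3r_i)}\beta\wedge T\leq9nAV\ell .
\]
Hence at least $\ell/2=k+1$ of the functions satisfy $E(f_j)\leq18nAV$. They
are nonzero on disjoint sets, so they are orthogonal both in $L^2(\mu)$ and for
the energy. By \eqref{eq:norm}, the Rayleigh quotient is at most $18nAV/\delta$
on their $(k+1)$-dimensional span. The min--max principle now gives
\[
\lambda_k(M,\omega)\leq\frac{18nAV}{\delta}=36\,n\,m\,N_0\,A\,(k+1),
\]
and none of $m$, $N_0$, $A$ depends on $\omega$ or $k$.
\end{proof}

\section{The improved bound for maps to projective space}\label{sec:map}

Theorem~\ref{thm:map} rests on the inequality below, whose case $k=1$ is the
bound of Bourguignon, Li and Yau \cite{BLY94}. We use their projection matrix,
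multiplied by the square root of the Bergman density, and we sum over its
entries as in Kr\"oger's proof of his Neumann eigenvalue bounds \cite{Kr92}.
The use of a Hermitian metric whose curvature has constant trace, and of powers
of the line bundle, follows \cite{Yu26}.

\begin{prop}\label{prop:bessel}
Let $L\to M$ be a holomorphic line bundle, and let $W\subset H^0(M,L)$ be a
$p$-dimensional space of sections with no common zero. Then, for
$\omega\in\K_\alpha$ and $1\leq k<p$,
\[
\lambda_k(M,\omega)\leq\frac{p}{p-k}\,\kappa,
\qquad\text{where }\kappa=\frac{4\pi\deg L}{V}.
\]
\end{prop}

\begin{proof}
Let $\Delta=\operatorname{div}\operatorname{grad}$ for the metric $\omega$, so
that $\Delta f\,\dd\mu=\dd\dc f\wedge T$. If $h$ is a Hermitian metric on $L$
and $e$ is a local holomorphic frame, then $-\dd\dc\log|e|_h^2$ is a global
form representing $4\pi c_1(L)$. Thus $\Delta\log|e|_h^2$ is a global function
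with mean $-\kappa$. Solving $\Delta\psi=-\kappa-\Delta\log|e|_h^2$ and
multiplying $h$ by $\exp\psi$, we may assume that
$\Delta\log|e|_h^2=-\kappa$.

Take an $L^2$-orthonormal basis $s_1,\dots,s_p$ of $W$, and put
\[
b=\sum_i|s_i|_h^2>0,\qquad F_{ij}=\frac{h(s_i,s_j)}{\sqrt b}.
\]
We claim that, for every real $\varphi\in L^2(\mu)$ of norm $1$,
\begin{equation}\label{eq:three}
\sum_{i,j}\|F_{ij}\|^2=p,\qquad
\sum_{i,j}|\langle F_{ij},\varphi\rangle|^2\leq1,\qquad
\sum_{i,j}\|\dd F_{ij}\|^2\leq\kappa p,
\end{equation}
where norms and inner products are those of $L^2(\mu)$. The first relation
holds because $\sum_{i,j}|F_{ij}|^2=b$. For the second, note that
$\langle F_{ij},\varphi\rangle=\langle\varphi s_i/\sqrt b,\,s_j\rangle$. By
Bessel's inequality in $j$, the sum is at most
$\sum_i\|\varphi s_i/\sqrt b\|^2=1$.

For the third, write locally $s_i=w_ie$ with $w=(w_1,\dots,w_p)$ holomorphic.
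Then $F_{ij}=\sqrt b\,P_{ij}$ with $P_{ij}=w_i\bar w_j/|w|^2$, and
\[
\sum_{i,j}|\dd P_{ij}|_\omega^2=\Delta\log|w|^2=\Delta\log b+\kappa .
\]
The second equality comes from $b=|w|^2|e|_h^2$. Both sides of the first are
unchanged when $w$ is multiplied by a constant unitary matrix or by a
nonvanishing holomorphic function. To check it at a point $x$, we may therefore
assume that $w_1\equiv1$ and $w_i(x)=0$ for $i>1$. Both sides then equal
$2\sum_{i>1}|\dd w_i|_\omega^2$ at $x$. Since $\sum_{i,j}|P_{ij}|^2=1$, the
cross terms in $\sum_{i,j}|\dd(\sqrt b\,P_{ij})|_\omega^2$ cancel, and
integration by parts gives
\[
\sum_{i,j}\|\dd F_{ij}\|^2
=\int_M\Bigl(\frac{|\dd b|_\omega^2}{4b}+b\,\Delta\log b+\kappa b\Bigr)\dd\mu
=\kappa p-\frac34\int_M\frac{|\dd b|_\omega^2}{b}\,\dd\mu\leq\kappa p .
\]
This proves \eqref{eq:three}.

Let $\varphi_0,\dots,\varphi_{k-1}$ be real orthonormal eigenfunctions for
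$\lambda_0,\dots,\lambda_{k-1}$. Expansion in eigenfunctions shows that
\[
\|\dd F_{ij}\|^2\geq\lambda_k(M,\omega)
\Bigl(\|F_{ij}\|^2-\sum_{t=0}^{k-1}|\langle F_{ij},\varphi_t\rangle|^2\Bigr).
\]
Summing over $i,j$ and using \eqref{eq:three}, we get
$\kappa p\geq(p-k)\lambda_k(M,\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
Let $q=\lfloor(2\,d!\,k)^{1/d}\rfloor\geq1$ and $L=\Phi^*\mathcal O(q)$, so
that $\kappa=2qc_\Phi$. Let $W$ consist of the pullbacks of the homogeneous
polynomials of degree $q$. These sections have no common zero. Near a point
where $\dd\Phi$ has rank $d$, some $d$ affine coordinates of $\Phi$ define a
submersion to $\C^d$. Its image is open, so the monomials of degree at most $q$
in these coordinates are linearly independent. Hence
\[
p=\dim W\geq\binom{q+d}{d}\geq\frac{(q+1)^d}{d!}>2k,
\]
and Proposition~\ref{prop:bessel} gives
$\lambda_k(M,\omega)\leq2\kappa=4qc_\Phi\leq4c_\Phi(2\,d!\,k)^{1/d}$.
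\end{proof}

\end{document}
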